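\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eb}{\mathbf{e}}

\title{Frequency filtering decompositions with non-commuting blocks and applications to elliptic difference schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frequency filtering decompositions are incomplete block factorizations tuned to a test vector. When the blocks of the matrix can be diagonalized simultaneously, a cycle through $O(\log h^{-1})$ test vectors is known to converge at a rate independent of the mesh size $h$. We prove that, for the tangential decomposition with averaged filter condition, this remains true without commutativity. The result applies in any dimension to diffusion coefficients which are piecewise H\"older along the grid lines of each block, and which depend arbitrarily on the block. For coefficients which are only bounded above and below, we show that $\exp(C\sqrt{\log h^{-1}})$ cycles halve the error. We also determine the exact order of the condition number obtained with a single test vector, whose optimal value is $h^{-2/3}$.
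\end{abstract}

\tableofcontents

\section{Introduction}

Block Gaussian elimination is the most direct way to solve the block tridiagonal systems produced by elliptic equations on structured grids. Its pivots are full matrices, and many iterative methods are obtained by replacing them with sparse ones, see \cite{CGM85} and the survey \cite{GZ19}. In the \emph{frequency filtering decompositions} of Wittum \cite{Wit92}, the sparse pivots are chosen so that the factorization is accurate near a prescribed frequency, represented by a test vector. One then runs through a geometric sequence of frequencies. In two dimensions such a cycle consists only of tridiagonal solves, it uses no coarse grid, and it costs $O(h^{-2}\log h^{-1})$ operations. The method is designed to give a contraction rate per cycle which does not depend on $h$.

This property has been established for model problems. Wagner \cite{Wag97a,Wag97b} introduced the tangential version of the method, proved its convergence for symmetric positive definite matrices, and obtained mesh independent rates for a restricted class. Buzdin \cite{Buz98} replaced the pointwise filter condition by an averaged one, and developed for model problems a theory parallel to that of the alternating direction method. Buzdin and Wittum \cite{BW04} analyzed a two-frequency variant on the model problem, and observed numerically a similar behavior for a wider class of problems. Related factorizations are studied in \cite{GN00,AN07,NGKN10}; in the last paper, Fourier analysis gives a condition number $O(h^{-2/3})$ for constant coefficients. As far as we know, all these rates rest on a simultaneous diagonalization of the blocks, which turns the recursion for the pivots into a scalar one. This excludes $-\mathrm{div}(a\nabla u)$ for a general coefficient $a$, even a smooth one, and it has remained open whether the rates hold in that case.

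The usual comparison with the Laplacian does not settle the question. The defect of the factorization contains the \emph{square} of a second order difference operator with variable coefficients, and the squares of two spectrally equivalent matrices need not be equivalent. When the coefficient has a jump, the defect is large even on smooth functions having the frequency of the test vector.

\medskip

In this paper we answer the question positively for the tangential decomposition with averaged filter condition. We replace commutativity by a weak decay of the blocks away from the diagonal in the sine basis (see Definition \ref{def-class}), and we show in Proposition \ref{prop-fd} that discontinuous coefficients have this property. We then identify each pivot as a moving average of the preceding blocks. Such an average varies slowly from one block to the next, whatever the coefficient does in that direction. This allows us to build from the pivots a frequency cut-off which controls the defect and is bounded in the energy norm (see Section \ref{sec-cutoff}).

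\medskip

We give three applications. In Section \ref{sec-single} we find the order of the condition number of a single decomposition, for every test vector and every bounded coefficient. Section \ref{sec-uniform} contains the main result, Theorem \ref{thm-main}: the logarithmic cycle contracts at a rate independent of the mesh. In Section \ref{sec-rough} we drop all regularity and prove that $h^{-o(1)}$ cycles still suffice. We do not know whether the rate is mesh independent in this last situation. Our constants depend on the contrast of the coefficient, and we do not treat the variants with pointwise filter conditions or with two frequencies.

\medskip

Notations: We write $x\lesssim y$ if $x\le Cy$, where $C$ depends only on the parameters $\kappa$ and $s$ of Definition \ref{def-class} or, for difference schemes, on the parameters $d$, $c_*$, $p$, $V$ of Section \ref{sec-fd}. We write $x\asymp y$ if $x\lesssim y\lesssim x$. Inequalities between symmetric operators are meant in the sense of quadratic forms.

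\section{A class of block tridiagonal matrices}

Let $X$ be a finite dimensional Euclidean space with norm $|\cdot|$, and let $S$ be a symmetric positive definite operator on $X$. In the examples, $X$ is the space of functions on one line or hyperplane of the grid and $S$ is its discrete Laplacian. For $n\ge3$ we set $\Xc=X^{n-1}$. An element $u=(u_1,\dots,u_{n-1})$ of $\Xc$ is always extended by $u_0=u_n=0$, and we put
$$
\partial u_j=u_{j+1}-u_j,\qquad \|u\|^2=\sum_{j=1}^{n-1}|u_j|^2,\qquad \|\partial u\|^2=\sum_{j=0}^{n-1}|\partial u_j|^2 .
$$
Operators on $X$ act on $\Xc$ block by block. Given symmetric operators $A_j$ and $B_j$ on $X$, we define $K$ by
\begin{equation}\label{defK}
(Ku,v)=\sum_{j=0}^{n-1}(B_j\partial u_j,\partial v_j)+\sum_{j=1}^{n-1}(H_ju_j,v_j),\qquad H_j=S^{1/2}A_jS^{1/2}.
\end{equation}
This matrix is block tridiagonal. Its diagonal blocks are $D_j=B_{j-1}+B_j+H_j$, and its blocks of index $(j,j+1)$ and $(j+1,j)$ are equal to $-B_j$. We denote by $K_0$ the matrix obtained for $A_j=B_j=I$, and we set
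$$
\|u\|_1^2=(K_0u,u)=\|\partial u\|^2+\|S^{1/2}u\|^2,\qquad \|u\|_K^2=(Ku,u).
$$

For $k\ge0$ let $\xi_k=2^k\lambda_{\min}(S)^{1/2}$. For $k\ge1$ let $P_k$ be the spectral projector of $S^{1/2}$ on $[\xi_{k-1},\xi_k)$, and let $Q_k=P_1+\dots+P_k$. For an operator $A$ on $X$ and $s>0$ we set
$$
[A]_s=\sup_{k,m\ge1}2^{s|k-m|}\,\|P_mAP_k\| .
$$

\begin{definition}\label{def-class}
Let $\kappa\ge1$ and $0<s\le1$. We say that $K\in\Kc(\kappa)$ if
$$
S\le\kappa I,\qquad I\le A_j\le\kappa I,\qquad I\le B_j\le\kappa I\qquad\text{for all } j .
$$
We say that $K\in\Kc_s(\kappa)$ if in addition $[A_j]_s\le\kappa$ and $[B_j]_s\le\kappa$ for all $j$.
\end{definition}

In both classes we have $K_0\le K\le\kappa K_0$, and no relation is assumed between blocks with different indices. If the blocks commute with $S$, then $P_mA_jP_k=P_mB_jP_k=0$ for $m\ne k$ and the additional condition holds automatically.

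\subsection{A commutator estimate}

\begin{proposition}\label{prop-W}
Let $K\in\Kc_s(\kappa)$. There exists $\theta\in(0,1)$, depending only on $s$ and $\kappa$, such that $W=\sum_{k\ge1}\xi_k^\theta P_k$ has the following properties.
\begin{itemize}
\item[(i)] If $A$ is one of the operators $A_j$ or $B_j$, then $\|WAW^{-1}-A\|\le\frac12$.
\item[(ii)] For all $v\in\Xc$ we have $\|Wv\|_1\lesssim\|Kv\|^\theta\,\|v\|_K^{1-\theta}$.
\end{itemize}
\end{proposition}

Assertion (ii) is an instance of the principle, due to \v Sne\u\i berg \cite{Sne74}, that invertibility persists under a small shift in a scale of spaces.

\begin{proof}
We have
$$
WAW^{-1}-A=[W,A]W^{-1}=\sum_{q\ne0}(2^{\theta q}-1)\sum_kP_{k+q}AP_k .
$$
By orthogonality the inner sum has norm at most $2^{-s|q|}[A]_s$. For $\theta\le s/2$ we have $|2^{\theta q}-1|\le\theta|q|2^{s|q|/2}$. Hence $\|WAW^{-1}-A\|\lesssim\theta$, and (i) holds for $\theta$ small enough.

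Since $W$ commutes with $S$ and $\partial$, we can write $(WKv,Wv)$ as
$$
\sum_j\big(WB_jW^{-1}\,\partial Wv_j,\partial Wv_j\big)+\sum_j\big(WA_jW^{-1}\,S^{1/2}Wv_j,S^{1/2}Wv_j\big).
$$
By (i) this is at least $\frac12\|Wv\|_1^2$, so that $\|Wv\|_1\le2\|K_0^{-1/2}WKv\|$. The operators $W$, $S$ and $K_0$ commute, and $W\le2S^{\theta/2}\le2K_0^{\theta/2}$. H\"older's inequality in an eigenbasis of $K_0$ then gives
$$
\|Wv\|_1\le4\|K_0^{(\theta-1)/2}Kv\|\le4\|Kv\|^\theta\|K_0^{-1/2}Kv\|^{1-\theta},
$$
and we conclude with $\|K_0^{-1/2}Kv\|\le\sqrt\kappa\,\|v\|_K$.
\end{proof}

\subsection{Finite difference matrices}\label{sec-fd}

Let $d\ge2$ and $h=1/n$. To each edge $\{x,x+\eb_i\}$ of the grid $\{0,\dots,n\}^d$ we attach a number $c_i(x)$, and we assume that
\begin{equation}\label{contrast}
1\le c_i(x)\le c_* .
\end{equation}
On the grid functions which vanish on the boundary we consider the symmetric matrix $K$ defined by
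\begin{equation}\label{fd}
(Ku,u)=\sum_{i=1}^d\sum_xc_i(x)\,|\nabla_iu(x)|^2,\qquad \nabla_iu(x)=u(x+\eb_i)-u(x).
\end{equation}
For $c_i(x)=a_i(hx+\frac h2\eb_i)$ this is, up to a power of $h$, the standard $(2d+1)$-point scheme for $-\sum_i\partial_i(a_i\partial_iu)$ on the unit cube with Dirichlet conditions.

We take as blocks the hyperplanes $x_d=j$. Then $X=\ell^2(\{1,\dots,n-1\}^{d-1})$, and $K$ has the form \eqref{defK} with
$$
S=\sum_{i<d}\nabla_i^T\nabla_i,\qquad H_j=\sum_{i<d}\nabla_i^Tc_i(\cdot,j)\nabla_i,\qquad B_j=c_d(\cdot,j).
$$
A line parallel to one of the first $d-1$ axes is called \emph{horizontal}. Given $2\le p<\infty$ and $V\ge0$, our regularity assumption is that
\begin{equation}\label{pvar}
\sum_l|c_i(x^{l+1})-c_i(x^l)|^p\le V^p
\end{equation}
for $1\le i\le d$ and for every increasing sequence of grid points $x^1,x^2,\dots$ on a horizontal line.

This bound on the $p$-variation holds uniformly in $h$ if, on each horizontal line, the $a_i$ are piecewise $C^{0,\alpha}$ with a bounded number of pieces and bounded H\"older constants. One takes $p=\max(2,1/\alpha)$. Smooth coefficients, checkerboards and finitely many convex inclusions are examples, and each of them may be multiplied by an arbitrary function of $x_d$ bounded above and below.

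\begin{proposition}\label{prop-fd}
Under \eqref{contrast}, the matrix \eqref{fd} belongs to $\Kc(\kappa)$ with $\kappa=\max(c_*,4d)$. If \eqref{pvar} also holds, it belongs to $\Kc_{1/p}(\kappa)$ for some $\kappa$ depending only on $d$, $c_*$, $p$ and $V$.
\end{proposition}

For smooth periodic coefficients, much stronger decay and commutator estimates, also uniform in the mesh, are proved in \cite{FG21}. To allow jumps we argue line by line, as in the work of Strichartz \cite{Str67} on multipliers of Sobolev spaces.

\begin{proof}
The first assertion is clear. For the second one, we extend the elements of $X$ to functions on $(\Z/2n\Z)^{d-1}$ which are odd in each variable. This multiplies scalar products by $2^{d-1}$. We extend the coefficients to the edges of the periodic grid by reflection. Their $p$-variation over two periods of a horizontal line is then $\lesssim1$. We say that the Fourier mode $e^{\mathrm i\vartheta\cdot x}$ has frequency $(\sum_{i<d}4\sin^2(\vartheta_i/2))^{1/2}$.

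Let $c$ be one of the extended functions $c_i(\cdot,j)$, and let $1/n\le\alpha\le\beta$. Suppose that $u$ has frequencies at most $\alpha$, and let $P$ be the projector on the frequencies at least $\beta$. We claim that
\begin{equation}\label{offdiag}
|P(cu)|\lesssim(\alpha/\beta)^{1/p}|u| .
\end{equation}
We may assume that $\beta\le2\sqrt d$, since otherwise $P=0$. Put $\ell=\lceil4\sqrt d/\beta\rceil\lesssim1/\beta$ and $\nabla_i^\tau f=f(\cdot+\tau\eb_i)-f$. For a mode of frequency at least $\beta$, there is an index $i$ with $\ell|\sin(\vartheta_i/2)|\ge2$, and for this index
$$
\frac1\ell\sum_{\tau=1}^\ell|e^{\mathrm i\tau\vartheta_i}-1|^2\ge2-\frac2{\ell|\sin(\vartheta_i/2)|}\ge1 .
$$
By Parseval's identity, it thus suffices to bound $|\nabla_i^\tau(cu)|$ for $i<d$ and $1\le\tau\le\ell$. We have
$$
\nabla_i^\tau(cu)=c(\cdot+\tau\eb_i)\,\nabla_i^\tau u+(\nabla_i^\tau c)\,u ,
$$
and the first term has norm at most $c_*\tau\alpha|u|\lesssim(\alpha/\beta)|u|$.

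For the second term, fix a line in the direction $i$. Splitting one period into residue classes modulo $\tau$, we get $\sum_x|\nabla_i^\tau c(x)|^p\lesssim\tau$ on this line when $\tau\le2n$, and the same bound is trivial when $\tau>2n$. We cut the line into arcs $\mathcal I$ whose lengths lie between $\lceil1/\alpha\rceil$ and $2\lceil1/\alpha\rceil$. On each arc, the H\"older and Cauchy--Schwarz inequalities give
$$
\sum_{\mathcal I}|\nabla_i^\tau c|^2\lesssim\alpha^{-1}(\tau\alpha)^{2/p},\qquad
\max_{\mathcal I}|u|^2\lesssim\alpha\sum_{\mathcal I}|u|^2+\alpha^{-1}\sum_{\mathcal I}|\nabla_iu|^2 .
$$
We multiply these bounds and sum over all arcs and lines. Since $|\nabla_iu|\le\alpha|u|$, we obtain $|(\nabla_i^\tau c)u|^2\lesssim(\tau\alpha)^{2/p}|u|^2$, which proves \eqref{offdiag}.

Let now $m>k$. We apply \eqref{offdiag} with $\alpha=\xi_k$ and $\beta=\xi_{m-1}$, noting that $\xi_0\ge2\sin(\pi/2n)\ge2/n$. This gives $\|P_mB_jP_k\|\lesssim2^{-(m-k)/p}$. Moreover $A_j=\sum_{i<d}U_i^Tc_i(\cdot,j)U_i$, where $U_i=\nabla_iS^{-1/2}$ is a Fourier multiplier of norm at most $1$, so the same bound holds for $A_j$. The case $m<k$ follows by symmetry, and the case $m=k$ from \eqref{contrast}.
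\end{proof}

\section{The tangential decomposition}

Let $K\in\Kc(\kappa)$. A \emph{test vector} is a unit vector $t\in X$, and its \emph{frequency} is
$$
\sigma=\sigma(t)=(St,t)^{1/2}\le\sqrt\kappa .
$$
Exact block elimination would produce the pivots $T_{j+1}=D_{j+1}-B_jT_j^{-1}B_j$. The tangential decomposition with averaged filter condition (see \cite{Buz98,BW04}) uses instead
\begin{equation}\label{pivots}
T_1=D_1,\qquad T_{j+1}=D_{j+1}-2\mu_jB_j+\mu_j^2T_j,\qquad \mu_j=\frac{(B_jt,t)}{(T_jt,t)} .
\end{equation}
These pivots are linear combinations of blocks of $K$, so they are as sparse as these blocks. Let $T=\mathrm{diag}(T_j)$ and let $L$ be the strictly lower block triangular part of $K$. We set
$$
M=(T+L)T^{-1}(T+L^T),\qquad N=M-K,\qquad E=I-M^{-1}K .
$$
One step of the method for $Ku=f$ is $u\mapsto u+M^{-1}(f-Ku)$, and it multiplies the error by $E$. We write $M(t)$, $N(t)$ and $E(t)$ when the test vector has to be specified.

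\subsection{Pivots and defect}

For $j\ge1$ we put $\omega_j=\sigma+1/j$. By the Hardy inequality (Lemma \ref{hardy} in the appendix),
\begin{equation}\label{omega}
\sum_{j=1}^{n-1}\omega_j^2|u_j|^2\lesssim\sigma^2\|u\|^2+\|\partial u\|^2 .
\end{equation}
The next proposition collects the properties of the decomposition that we need.

\begin{proposition}\label{prop-struct}
The pivots $T_j$ are positive definite. Moreover, there are numbers $g_j\ge1$, with $g_j\asymp1/\omega_j$, such that the moving averages
\begin{equation}\label{average}
\bar A_1=A_1,\qquad \bar A_j=\Big(1-\frac1{g_j}\Big)\bar A_{j-1}+\frac1{g_j}A_j,\qquad \bar H_j=S^{1/2}\bar A_jS^{1/2}
\end{equation}
satisfy $T_j\ge g_j\bar H_j$, and the following holds.
\begin{itemize}
\item[(i)] The defect $N$ is block diagonal, $N_1=0$, and for $2\le j\le n-1$ and $x\in X$,
$$
0\le(N_jx,x)\lesssim\omega_j^2|x|^2+\min\big\{\sigma^{-2}|\bar H_{j-1}x|^2,\ \sigma^{-1}(Sx,x)\big\}.
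$$
\item[(ii)] For all $u\in\Xc$ we have $(Mu,u)\gtrsim\sigma^2\|u\|^2$.
\end{itemize}
\end{proposition}

We first solve the recursion \eqref{pivots}.

\begin{lemma}\label{lem-pivots}
We have $0<\mu_j<1$ and $1-\mu_j\lesssim\omega_j$. There are numbers $g_j\ge1$ and $z_j>0$ such that, with the notation \eqref{average},
$$
T_j=B_j+Z_j+g_j\bar H_j,\qquad z_jI\le Z_j\le\kappa z_jI,\qquad z_j\asymp\frac1{g_j}\asymp\omega_j .
$$
\end{lemma}

\begin{proof}
Put $\Lambda_j=T_j-B_j$. Then \eqref{pivots} reads
\begin{equation}\label{recL}
\Lambda_1=H_1+B_0,\qquad \Lambda_{j+1}=H_{j+1}+(1-\mu_j)^2B_j+\mu_j^2\Lambda_j .
\end{equation}
By induction $\Lambda_j>0$, so that $\mu_j$ is well defined and lies in $(0,1)$. Fix $j$, and set $\psi_0=0$, $\psi_j=1$ and $\psi_i=\mu_i\cdots\mu_{j-1}$ for $1\le i<j$. Iterating \eqref{recL} we find
$$
\Lambda_j=\sum_{i=1}^j(\psi_i-\psi_{i-1})^2B_{i-1}+\sum_{i=1}^j\psi_i^2H_i .
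$$
We call $Z_j$ the first sum, and we put $z_j=\sum_{i=1}^j(\psi_i-\psi_{i-1})^2$ and $g_j=\sum_{i=1}^j\psi_i^2$. Since $g_1=1$ and $g_j=1+\mu_{j-1}^2g_{j-1}$, the second sum is $g_j\bar H_j$.

To estimate these numbers, let $\lambda_j=(\Lambda_jt,t)$, $b_j=(B_jt,t)\in[1,\kappa]$ and $\eta_j=(H_jt,t)\in[\sigma^2,\kappa\sigma^2]$. Then $\mu_j=b_j/(b_j+\lambda_j)$, and \eqref{recL} gives
$$
\lambda_1=\eta_1+b_0,\qquad \lambda_{j+1}=\eta_{j+1}+\frac{b_j\lambda_j}{b_j+\lambda_j} .
$$
Thus $\lambda_j$ is a nondecreasing function of the $b_i$ and $\eta_i$, homogeneous of degree one. It follows that $\lambda_j^0\le\lambda_j\le\kappa\lambda_j^0$, where $\lambda_j^0$ corresponds to $b_i=1$ and $\eta_i=\sigma^2$. Define $\zeta>0$ by $2\cosh\zeta=2+\sigma^2$. Then
$$
\lambda_j^0=\frac{\sinh((j+1)\zeta)}{\sinh(j\zeta)}-1=\frac{\sigma^2}2+\sinh\zeta\,\coth(j\zeta).
$$
As $\sigma\le\sqrt\kappa$, we have $\zeta\asymp\sinh\zeta\asymp\sigma$. Since $\coth y\asymp1+1/y$, we get $\lambda_j\asymp\omega_j$, and in particular $1-\mu_j\le\lambda_j\lesssim\omega_j$.

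Next, $z_j+\sigma^2g_j\le\lambda_j$ and $g_j\le j$. Hence $z_j\lesssim\omega_j$ and, distinguishing the cases $j\sigma\le1$ and $j\sigma>1$,
$$
g_j\lesssim\min(j,\omega_j/\sigma^2)\lesssim1/\omega_j .
$$
The two reverse inequalities follow from $1=\sum_{i=1}^j(\psi_i^2-\psi_{i-1}^2)\le2\sqrt{z_jg_j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-struct}]
Only (i) and (ii) remain to be proved. We have $M=T+L+L^T+LT^{-1}L^T$. Therefore $N$ is block diagonal, $N_1=0$, and
$$
N_{j+1}=\mu_j^2T_j-2\mu_jB_j+B_jT_j^{-1}B_j=Y_jT_j^{-1}Y_j,\qquad Y_j=\mu_jT_j-B_j .
$$
By Lemma \ref{lem-pivots},
$$
Y_j=\mu_jg_j\bar H_j+\big(\mu_jZ_j-(1-\mu_j)B_j\big),
$$
and the operator in parentheses has norm $\lesssim\omega_j\le2\omega_{j+1}$. Using $T_j\ge I$ and $T_j\ge g_j\bar H_j$, we obtain
$$
0\le(N_{j+1}x,x)\lesssim\omega_{j+1}^2|x|^2+\min\big\{g_j^2|\bar H_jx|^2,\ g_j(\bar H_jx,x)\big\}.
$$
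This gives (i), because $g_j\lesssim1/\sigma$ and $\bar H_j\le\kappa S$.

For (ii) we write
$$
(Mu,u)=\sum_{j=1}^{n-1}(T_j^{-1}y_j,y_j),\qquad y_j=T_ju_j-B_ju_{j+1}=\Lambda_ju_j-B_j\partial u_j .
$$
Since $B_jT_j^{-1}B_j\le B_j$ and $K\le M$, we deduce that
$$
\sum_{j=1}^{n-1}(T_j^{-1}\Lambda_ju_j,\Lambda_ju_j)\le2(Mu,u)+2(Ku,u)\le4(Mu,u).
$$
Finally $T_j\le\Lambda_j+\kappa I$ and $\Lambda_j\ge z_jI$, whence
$$
\Lambda_jT_j^{-1}\Lambda_j\ge\Lambda_j^2(\Lambda_j+\kappa I)^{-1}\ge\frac{z_j^2}{z_j+\kappa}\,I\gtrsim\sigma^2I .\qedhere
$$
\end{proof}

\subsection{A frequency cut-off adapted to the pivots}\label{sec-cutoff}

By Proposition \ref{prop-struct}, the defect is controlled on a vector $u$ as soon as $\bar H_{j-1}u_j$ is. Truncating $u$ in the eigenbasis of $S$ does not give such a control for rough coefficients, so we use the resolvent of $\bar H_{j-1}$ itself. For $\beta>0$ we define a block diagonal operator $\Pi=\Pi(t,\beta)$ by
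$$
\Pi_j=(I+\beta^{-2}\bar H_{j-1})^{-1},\qquad 0\le j\le n,
$$
with the convention $\bar A_{-1}=\bar A_0=\bar A_1$.

\begin{lemma}\label{lem-cutoff}
Let $K\in\Kc(\kappa)$, $\beta\ge\sigma/\kappa$, $v\in\Xc$ and $\chi=v-\Pi v$. Then
\begin{itemize}
\item[(i)] $(N\Pi v,\Pi v)\lesssim\|\partial v\|^2+\beta^4\sigma^{-2}\|v\|^2$,
\item[(ii)] $\|\chi\|_1+\beta\|\chi\|\lesssim\|v\|_1$,
\item[(iii)] if $v=Q_kv$, then $\|\partial\chi\|\lesssim\beta^{-1}\xi_k\big(\|\partial v\|+\sigma\|v\|\big)$,
\item[(iv)] if $K\in\Kc_s(\kappa)$ and $W$ is given by Proposition \ref{prop-W}, then $\|W\chi\|_1\lesssim\|Wv\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|\Pi_j\|\le1$ and $\|\bar H_{j-1}\Pi_j\|\le\beta^2$. Hence (i) follows from Proposition \ref{prop-struct} (i) and \eqref{omega}.

Put $R=\beta^{-1}S^{1/2}$ and $F_j=\bar A_{j-1}$, so that $\Pi_j=(I+RF_jR)^{-1}$. In the proof of (ii) and (iii) we will not use the symmetry of $F_j$, but only the properties
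\begin{equation}\label{accretive}
(F_jx,x)\ge\tfrac12|x|^2,\qquad \|F_j\|\le2\kappa,\qquad \|F_{j+1}-F_j\|\lesssim\omega_j\quad(j\ge1),
\end{equation}
which follow from \eqref{average}. If $y=\Pi_j(f+Rf')$, then
$$
|y|^2+\tfrac12|Ry|^2\le|f|\,|y|+|f'|\,|Ry| .
$$
Thus $\Pi_j$, $R\Pi_j$, $\Pi_jR$ and $R\Pi_jR$ are bounded by an absolute constant. Let $\langle x\rangle=\min(|x|,|Rx|)$. From $I-\Pi_j=\Pi_jRF_jR$ we deduce successively
\begin{equation}\label{res}
|(I-\Pi_j)x|\lesssim\langle x\rangle,\qquad |R(I-\Pi_j)x|\lesssim|Rx|,\qquad |R\Pi_jx|\lesssim\langle x\rangle .
\end{equation}
The first two bounds give $\beta\|\chi\|+\|S^{1/2}\chi\|\lesssim\|S^{1/2}v\|$. To estimate $\partial\chi$, we commute $\partial$ with $\Pi$:
$$
\partial\chi_j=(I-\Pi_{j+1})\partial v_j+\Pi_{j+1}R\,(F_{j+1}-F_j)\,R\Pi_jv_j .
$$
By \eqref{accretive} and \eqref{res},
\begin{equation}\label{dchi}
|\partial\chi_j|\lesssim\langle\partial v_j\rangle+\omega_j\langle v_j\rangle ,
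\end{equation}
the last term being absent for $j=0$. Now $\omega_j\langle v_j\rangle\le j^{-1}|v_j|+\kappa|S^{1/2}v_j|$, and the Hardy inequality completes the proof of (ii). If $x=Q_kx$ then $\langle x\rangle\le\beta^{-1}\xi_k|x|$, so (iii) follows from \eqref{dchi} and \eqref{omega}.

For (iv), note that $W\Pi_jW^{-1}=(I+R\tilde F_jR)^{-1}$ with $\tilde F_j=WF_jW^{-1}$. The operators $\tilde F_j$ are obtained by applying the averaging \eqref{average} to the $WA_iW^{-1}$. By Proposition \ref{prop-W} (i) they also satisfy \eqref{accretive}. The proof of (ii), with $\tilde F_j$ and $Wv$ in place of $F_j$ and $v$, gives the result.
\end{proof}

\section{Applications}

We now turn to the convergence of the method, first with one test vector and then with a cycle. For the matrix \eqref{fd}, the usual test vectors are the normalized sines
\begin{equation}\label{sines}
t^{(\nu)}(x)=\mathrm{const}\cdot\prod_{i<d}\sin(\pi\nu x_i/n),\qquad 1\le\nu\le n-1 .
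\end{equation}
The frequency of $t^{(\nu)}$ is $2\sqrt{d-1}\,\sin(\pi\nu/2n)$, which lies between $\frac2\pi\nu\xi_0$ and $\nu\xi_0$.

\subsection{Condition number of a single decomposition}\label{sec-single}

\begin{theorem}\label{thm-single}
Let $K$ be the matrix \eqref{fd}, and assume only \eqref{contrast}. For any test vector of frequency $\sigma$, the ratio of the extreme eigenvalues of $M^{-1}K$ satisfies
$$
\mathrm{cond}(M^{-1}K)=\frac1{1-\|E\|_K}\asymp\frac{\sigma^2}{h^2}+\frac1\sigma .
$$
In particular it is $\gtrsim h^{-2/3}$ for every test vector, and $\asymp h^{-2/3}$ for $t^{(\nu)}$ with $\nu\asymp h^{-1/3}$.
\end{theorem}

\begin{proof}
Since $N\ge0$ and $N_1=0$, the smallest eigenvalue of $K^{-1}M$ is $1$. This gives the equality, and it remains to estimate the largest eigenvalue $\lambda$ of $K^{-1}M$. We have $\lambda_{\min}(K_0)\asymp h^2$. By Proposition \ref{prop-struct} (i) and \eqref{omega},
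$$
(Nu,u)\lesssim\sigma^2\|u\|^2+\|\partial u\|^2+\sigma^{-1}\|S^{1/2}u\|^2\lesssim(\sigma^2h^{-2}+\sigma^{-1})\|u\|_1^2 ,
$$
which yields the upper bound because $\sigma\lesssim1$. Proposition \ref{prop-struct} (ii), applied to the first eigenvector of $K_0$, gives $\lambda\gtrsim\sigma^2h^{-2}$. Finally, the last diagonal block of $M$ is at least $T_{n-1}\ge g_{n-1}S$, while the last diagonal block of $K$ has norm $\lesssim1$. As $\|S\|\ge2$ and $\sigma\ge\xi_0\ge2h$, we get $\lambda\gtrsim g_{n-1}\gtrsim1/\sigma$.
\end{proof}

\subsection{Mesh independent convergence of the cycle}\label{sec-uniform}

We say that test vectors $t_1,\dots,t_J$ form a \emph{logarithmic sequence} if
\begin{equation}\label{logseq}
\xi_J^2>\|S\|\qquad\text{and}\qquad \kappa^{-1}\xi_k\le\sigma(t_k)\le\kappa\,\xi_k\quad\text{for }1\le k\le J .
\end{equation}
The first condition means that $Q_J=I$. For the matrix \eqref{fd} and $\kappa\ge\pi$, the standard choice
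\begin{equation}\label{standard}
t_k=t^{(2^{k-1})},\qquad 1\le k\le J=\lceil\log_2n\rceil ,
\end{equation}
is a logarithmic sequence. One cycle multiplies the error by
$$
\Ec=E(t_J)\cdots E(t_1).
$$

\begin{theorem}[uniform convergence]\label{thm-main}
Let $\kappa\ge1$ and $0<s\le1$. There exists $\varrho=\varrho(\kappa,s)<1$ such that
$$
\|\Ec\|_K\le\varrho
$$
for all $n$, $X$ and $S$, all $K\in\Kc_s(\kappa)$ and every logarithmic sequence of test vectors.
\end{theorem}

This goes beyond the model problem theory of \cite{Wag97a,Buz98} in three respects:
\begin{itemize}
\item The blocks need not commute, and they need not be close to commuting blocks, since $\kappa$ may be large and $s$ small.
\item Nothing is assumed on the way the blocks depend on $j$.
\item The test vectors need not be eigenvectors of any block. Only their frequencies matter.
\end{itemize}

Before giving the proof we fix some notation. Let $e^0\in\Xc$, and for $1\le k\le J$ set
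$$
e^k=E(t_k)e^{k-1},\qquad w^k=e^{k-1}-e^k,\qquad r^k=Ke^k,\qquad \delta_k=(M(t_k)w^k,w^k)^{1/2}.
$$
We also put $\delta^2=\sum_k\delta_k^2$ and $\|u\|_{(k)}^2=\|u\|_1^2+\xi_k^2\|u\|^2$. As in the theory of product iterative methods \cite{BPWX91,Xu92}, our aim is to bound the error by the energy $\delta^2$ of the corrections.

\begin{lemma}\label{lem-energy}
Let $K\in\Kc(\kappa)$ and assume \eqref{logseq}. Then $\delta^2\le\|e^0\|_K^2-\|e^J\|_K^2$. Moreover, for all $k$ and all $u\in\Xc$,
$$
|(r^k,u)|\le\delta_k\,(N(t_k)u,u)^{1/2},\qquad |(Kw^k,u)|\lesssim\delta_k\|u\|_1,\qquad \|w^k\|\lesssim\xi_k^{-1}\delta_k .
$$
\end{lemma}

\begin{proof}
We write $M$ and $N$ for $M(t_k)$ and $N(t_k)$. From $Ke^{k-1}=Mw^k$ and $K\le M$ we get
$$
\|e^{k-1}\|_K^2-\|e^k\|_K^2=((2M-K)w^k,w^k)\ge\delta_k^2 ,
$$
and we sum over $k$. We also have $r^k=Mw^k-Kw^k=Nw^k$. Since $0\le N\le M$ and $0\le K\le M$, the next two bounds follow from the Cauchy--Schwarz inequality. The last one is Proposition \ref{prop-struct} (ii).
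\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-energy}, it is enough to prove that
\begin{equation}\label{goal}
\|e^J\|_K\le C\delta ,
\end{equation}
for then $(1+C^{-2})\|e^J\|_K^2\le\|e^0\|_K^2$. We measure the low frequencies of the residual left by the $k$-th step by
$$
\rho_k=\sup\big\{|(r^k,v)|\ :\ v=Q_kv,\ \|v\|_{(k)}\le1\big\}.
$$
We extend $\rho_k$ and $\delta_k$ by $0$ for $k>J$, and we put $\rho^2=\sum_k\rho_k^2$ and
$$
\rho_{k,q}=\rho_{k+q}+\delta_{k+1}+\dots+\delta_{k+q},\qquad q\ge0 .
$$
For $k+q\le J$ we have $r^k=r^{k+q}+K(w^{k+1}+\dots+w^{k+q})$. Therefore
\begin{equation}\label{shift}
|(r^k,u)|\lesssim\rho_{k,q}\,\|u\|_{(k+q)}\qquad\text{if } u=Q_{k+q}u ,
\end{equation}
and by the triangle inequality in $\ell^2$,
\begin{equation}\label{l2}
\Big(\sum_k\rho_{k,q}^2\Big)^{1/2}\le\rho+q\delta .
\end{equation}
Let $W$ and $\theta$ be given by Proposition \ref{prop-W}. Since $\xi_m\|P_mu\|\le2\|P_mu\|_1$, we have for all $u\in\Xc$
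\begin{equation}\label{tail}
\|P_mu\|_{(m)}\lesssim\|P_mu\|_1\le\xi_m^{-\theta}\|Wu\|_1 .
\end{equation}

\medskip
\noindent\emph{Step 1: we prove that $\rho\lesssim\delta$.}
Let $\Gamma\ge1$, to be fixed at the end of this step. Until then, the implicit constants do not depend on $\Gamma$. Let $v=Q_kv$ with $\|v\|_{(k)}\le1$, and write $v=\Pi v+\chi$ with $\Pi=\Pi(t_k,\Gamma\xi_k)$. By Lemma \ref{lem-energy} and Lemma \ref{lem-cutoff} (i),
$$
|(r^k,\Pi v)|\lesssim\Gamma^2\delta_k .
$$
We split $\chi=\sum_{q=0}^{J-k}\chi^q$, where $\chi^0=Q_k\chi$ and $\chi^q=P_{k+q}\chi$ for $q\ge1$. Assertions (ii) and (iii) of Lemma \ref{lem-cutoff} give, for all $q\ge0$,
$$
\|\chi^q\|_{(k+q)}\lesssim\|\partial\chi\|+\xi_{k+q}\|\chi\|\lesssim2^q\,\Gamma^{-1}.
$$
For $q\ge1$, assertion (iv) and \eqref{tail} also give
$$
\|\chi^q\|_{(k+q)}\lesssim\xi_{k+q}^{-\theta}\|Wv\|_1\le2^{-\theta q}.
$$
Put $\gamma_q=\min(2^q\Gamma^{-1},2^{-\theta q})$. We apply \eqref{shift} to each $\chi^q$ and take the supremum over $v$, which yields
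$$
\rho_k\lesssim\Gamma^2\delta_k+\sum_{q\ge0}\gamma_q\,\rho_{k,q}.
$$
By \eqref{l2} there is thus a constant $C_1=C_1(\kappa,s)$ such that
$$
\rho\le C_1\Big(\Gamma^2+\sum_{q\ge0}q2^{-\theta q}\Big)\delta+C_1\Big(\sum_{q\ge0}\gamma_q\Big)\rho .
$$
By dominated convergence, $\sum_q\gamma_q\to0$ as $\Gamma\to\infty$. We fix $\Gamma=\Gamma(\kappa,s)$ such that $C_1\sum_q\gamma_q\le\frac12$. Since $\rho$ is finite, we obtain $\rho\lesssim\delta$.

\medskip
\noindent\emph{Step 2: we prove \eqref{goal}.}
The spectrum of $K^{1/2}$ lies in $[\xi_0,\infty)$. We decompose $e^J=v^1+\dots+v^J$ with the spectral projectors of $K^{1/2}$ on the intervals $[\xi_{k-1},\xi_k)$ for $k<J$, and on $[\xi_{J-1},\infty)$ for $k=J$. Then
$$
\sum_k\|v^k\|_K^2=\|e^J\|_K^2,\qquad \|Q_kv^k\|_{(k)}\le\|v^k\|_{(k)}\lesssim\|v^k\|_K .
$$
For $k<J$ we have moreover $\|Kv^k\|\le\xi_k\|v^k\|_K$. Hence, by Proposition \ref{prop-W} (ii) and \eqref{tail},
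$$
\|P_{k+q}v^k\|_{(k+q)}\lesssim2^{-\theta q}\|v^k\|_K,\qquad 1\le q\le J-k .
$$
We now write
$$
(r^J,v^k)=(r^k,Q_kv^k)+\sum_{q=1}^{J-k}(r^k,P_{k+q}v^k)-\sum_{q=1}^{J-k}(w^{k+q},Kv^k),
$$
both sums being empty for $k=J$. From \eqref{shift} and Lemma \ref{lem-energy} we get
$$
|(r^J,v^k)|\lesssim\Big(\sum_{q\ge0}2^{-\theta q}\rho_{k,q}+\sum_{q\ge1}2^{-q}\delta_{k+q}\Big)\|v^k\|_K .
$$
We sum over $k$, and use the Cauchy--Schwarz inequality, \eqref{l2} and Step 1:
$$
\|e^J\|_K^2=\sum_k(r^J,v^k)\lesssim(\rho+\delta)\|e^J\|_K\lesssim\delta\,\|e^J\|_K .
$$
This is \eqref{goal}.
\end{proof}

\begin{corollary}\label{cor-fd}
Let $K$ be the matrix \eqref{fd}, with coefficients satisfying \eqref{contrast} and \eqref{pvar}. Then the cycle with the sine vectors \eqref{standard} satisfies $\|\Ec\|_K\le\varrho<1$, where $\varrho$ depends only on $d$, $c_*$, $p$ and $V$. For $d=2$, the method reduces the energy norm of the error by a factor $\varepsilon\le\frac12$ in
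$$
O\big(h^{-2}\log h^{-1}\,\log\varepsilon^{-1}\big)
$$
arithmetic operations, the construction of the decompositions included.
\end{corollary}

\begin{proof}
We combine Proposition \ref{prop-fd} and Theorem \ref{thm-main}. For $d=2$ the pivots are tridiagonal and positive definite. Thus computing \eqref{pivots} and applying $M^{-1}$ both cost $O(n^2)$ operations for each of the $J$ test vectors.
\end{proof}

\begin{remark}
Each $E(t_k)$ is self-adjoint for the scalar product defined by $K$. The theorem therefore holds with the same $\varrho$ when the frequencies are visited in decreasing order. An increasing cycle followed by a decreasing one defines a symmetric preconditioner with condition number at most $(1-\varrho^2)^{-1}$.
\end{remark}

\begin{remark}
No lower bound on $S$ is used in Theorem \ref{thm-main}. If the horizontal coefficients $c_1,\dots,c_{d-1}$ are multiplied by a number $\epsilon\in(0,1]$, we may replace $S$ by $\epsilon S$ without changing $A_j$, $B_j$, $P_k$ or the ratios $\sigma(t_k)/\xi_k$. The rate in Corollary \ref{cor-fd} is thus also uniform with respect to this anisotropy.
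\end{remark}

\subsection{Coefficients without regularity}\label{sec-rough}

In the class $\Kc(\kappa)$ the remainder $v-\Pi v$ is bounded in the energy norm, but it has no reason to be small. We compensate for this by using only a few steps of the cycle in the analysis.

\begin{theorem}\label{thm-rough}
There exists $C=C(\kappa)$ such that, for all $K\in\Kc(\kappa)$ and every logarithmic sequence of $J$ test vectors,
$$
\|\Ec\|_K\le1-e^{-C\sqrt J}.
$$
In particular, for the matrix \eqref{fd} with $d=2$ and arbitrary coefficients satisfying \eqref{contrast}, the energy norm of the error is reduced by a factor $\varepsilon\le\frac12$ in $h^{-2-o(1)}\log\varepsilon^{-1}$ operations.
\end{theorem}

\begin{proof}
Let $q=\lceil\sqrt J\,\rceil$, $m=\lceil J/q\rceil\le q$, and $k_i=\min(iq,J)$ for $0\le i\le m$. We start from $u^0=e^J$ and define
$$
\phi^i=\Pi(t_{k_i},\xi_{k_i})\,u^{i-1},\qquad u^i=u^{i-1}-\phi^i\qquad(1\le i<m),\qquad \phi^m=u^{m-1}.
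$$
Then $e^J=\phi^1+\dots+\phi^m$. We have $\xi_0\|u^0\|\le\|u^0\|_1$, and by Lemma \ref{lem-cutoff} (ii) there is a constant $C_0=C_0(\kappa)\ge1$ such that
$$
\|u^i\|_1+\xi_{k_i}\|u^i\|\le2C_0^i\,\|e^J\|_1,\qquad 0\le i<m .
$$
As $\xi_{k_i}\le2^q\xi_{k_{i-1}}$, it follows that $\|u^{i-1}\|_{(k_i)}\le2(2C_0)^q\|e^J\|_K$ for $1\le i\le m$. Furthermore
$$
(N(t_{k_i})\phi^i,\phi^i)^{1/2}+\|\phi^i\|_1\lesssim\|u^{i-1}\|_{(k_i)} .
$$
For $i<m$ this follows from assertions (i) and (ii) of Lemma \ref{lem-cutoff}. For $i=m$ it follows from Proposition \ref{prop-struct} (i) and \eqref{omega}, because $k_m=J$ and $\|\bar H_j\|\le\kappa\xi_J^2$. Lemma \ref{lem-energy} now gives
$$
\|e^J\|_K^2=\sum_{i=1}^m\Big((r^{k_i},\phi^i)-\sum_{k=k_i+1}^J(Kw^k,\phi^i)\Big)\lesssim m\sqrt J\,(2C_0)^q\,\delta\,\|e^J\|_K .
$$
Thus \eqref{goal} holds with a constant $e^{C'\sqrt J}$, where $C'=C'(\kappa)$, and we conclude as before. The operation count follows from $J=\lceil\log_2n\rceil$ and the proof of Corollary \ref{cor-fd}.
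\end{proof}

\begin{appendix}
\section{The discrete Hardy inequality}

We recall this classical inequality together with its usual proof.

\begin{lemma}\label{hardy}
For all $u\in\Xc$ we have $\sum_{j=1}^{n-1}j^{-2}|u_j|^2\le4\|\partial u\|^2$.
\end{lemma}

\begin{proof}
Put $f_j=|\partial u_{j-1}|$, $\alpha_0=0$ and $\alpha_j=(f_1+\dots+f_j)/j$. Since $u_0=0$, we have $|u_j|/j\le\alpha_j$. From $f_j=j\alpha_j-(j-1)\alpha_{j-1}$ and $2\alpha_j\alpha_{j-1}\le\alpha_j^2+\alpha_{j-1}^2$ we get
$$
\alpha_j^2-2\alpha_jf_j\le(j-1)\alpha_{j-1}^2-j\alpha_j^2 .
$$
Summing over $j$ gives $\sum_j\alpha_j^2\le2\sum_j\alpha_jf_j$, and the Cauchy--Schwarz inequality yields $\sum_j\alpha_j^2\le4\sum_jf_j^2$.
\end{proof}
\end{appendix}

\begin{thebibliography}{BPWX91}

\bibitem[AN07]{AN07}
Y. Achdou and F. Nataf, \emph{Low frequency tangential filtering decomposition}, Numer. Linear Algebra Appl. 14 (2007), 129--147.

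\bibitem[BPWX91]{BPWX91}
J. H. Bramble, J. E. Pasciak, J. Wang and J. Xu, \emph{Convergence estimates for product iterative methods with applications to domain decomposition}, Math. Comp. 57 (1991), 1--21.

\bibitem[Buz98]{Buz98}
A. Buzdin, \emph{Tangential decomposition}, Computing 61 (1998), 257--276.

\bibitem[BW04]{BW04}
A. Buzdin and G. Wittum, \emph{Two-frequency decomposition}, Numer. Math. 97 (2004), 269--295.

\bibitem[CGM85]{CGM85}
P. Concus, G. H. Golub and G. Meurant, \emph{Block preconditioning for the conjugate gradient method}, SIAM J. Sci. Statist. Comput. 6 (1985), 220--252.

\bibitem[FG21]{FG21}
E. Faou and B. Gr\'ebert, \emph{Discrete pseudo-differential operators and applications to numerical schemes}, arXiv preprint (2021).

\bibitem[GN00]{GN00}
M. J. Gander and F. Nataf, \emph{AILU: a preconditioner based on the analytic factorization of the elliptic operator}, Numer. Linear Algebra Appl. 7 (2000), 505--526.

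\bibitem[GZ19]{GZ19}
M. J. Gander and H. Zhang, \emph{A class of iterative solvers for the Helmholtz equation: factorizations, sweeping preconditioners, source transfer, single layer potentials, polarized traces, and optimized Schwarz methods}, SIAM Rev. 61 (2019), 3--76.

\bibitem[NGKN10]{NGKN10}
Q. Niu, L. Grigori, P. Kumar and F. Nataf, \emph{Modified tangential frequency filtering decomposition and its Fourier analysis}, Numer. Math. 116 (2010), 123--148.

\bibitem[\v Sne74]{Sne74}
I. Ya. \v Sne\u\i berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974), 214--229.

\bibitem[Str67]{Str67}
R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967), 1031--1060.

\bibitem[Wag97a]{Wag97a}
C. Wagner, \emph{Tangential frequency filtering decompositions for symmetric matrices}, Numer. Math. 78 (1997), 119--142.

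\bibitem[Wag97b]{Wag97b}
C. Wagner, \emph{Tangential frequency filtering decompositions for unsymmetric matrices}, Numer. Math. 78 (1997), 143--163.

\bibitem[Wit92]{Wit92}
G. Wittum, \emph{Filternde Zerlegungen: Schnelle L\"oser f\"ur gro\ss e Gleichungssysteme}, Teubner, Stuttgart, 1992.

\bibitem[Xu92]{Xu92}
J. Xu, \emph{Iterative methods by space decomposition and subspace correction}, SIAM Rev. 34 (1992), 581--613.

\end{thebibliography}

\end{document}
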